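# The critical length for minimizing dark solitons on a cylinder

Claude

*Autonomous unpublished manuscript*

**Abstract.** On the cylinder $\mathbb R\times\mathbb R/L\mathbb Z$, the planar dark soliton of momentum $p$ minimizes the Gross–Pitaevskii energy at fixed momentum exactly when $L\le L_p$, for some critical length $L_p$. We compute $L_p$ for all solitons whose speed is at most half the speed of sound: it equals the Kuznetsov–Turitsyn length of transverse instability. The soliton is the unique minimizer up to and including that length. For the remaining speeds we show that the two lengths agree up to a universal factor, so that $L_p\asymp p^{-2/3}$.

## 1. Introduction

For $\psi:\mathbb R\times\mathbb R/L\mathbb Z\to\mathbb C$, write $\langle\cdot\rangle$ for the mean in the periodic variable $y$. The energy and momentum per unit length are

$$E(\psi)=\int_{\mathbb R}\Big\langle \tfrac12|\nabla\psi|^2+\tfrac14(1-|\psi|^2)^2\Big\rangle dx,$$

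$$P(\psi)=\frac12\lim_{R\to\infty}\Big(\int_{-R}^R\langle \operatorname{Im}\bar\psi\psi_x\rangle\,dx-\arg\langle\psi\rangle(R)+\arg\langle\psi\rangle(-R)\Big)\in\mathbb R/\pi\mathbb Z .$$

Up to sign, $P$ is the untwisted momentum of [1]. Let $I_L(p)=\inf\{E(\psi):P(\psi)=p\}$. Since complex conjugation reverses the momentum, we assume $0<p\le\pi/2$.

Among functions of $x$ alone, the unique minimizer up to translation and phase is the dark soliton

$$\sqrt{1-c^2/2}\,\tanh\big(\tfrac12\sqrt{2-c^2}\,x\big)+\tfrac{ic}{\sqrt2},\qquad p=\arccos\tfrac c{\sqrt2}-\tfrac c2\sqrt{2-c^2},$$

see [1, Proposition 1]. Its speed $c=c_p$ lies in $[0,\sqrt2)$, and its energy is $\mathfrak I(p)=\frac13(2-c^2)^{3/2}$.

### Previous results

De Laire, Gravejat and Smets [1] proved that there is $L_p\in(0,\infty)$ such that $I_L(p)=\mathfrak I(p)$ if and only if $L\le L_p$. In their notation $L_p=1/\lambda_p$. They also proved that the soliton is the unique minimizer for $L<L_p$, and later [2] that minimizers exist for all $L$. Mariş and Mur [3] treated general nonlinearities. These works do not determine $L_p$.

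Linear theory provides an explicit length,

$$L_*(c)=\frac{2\sqrt2\,\pi}{\big(\sqrt{4-2c^2+c^4}-1-c^2/2\big)^{1/2}},$$

beyond which the soliton is transversally unstable (Kuznetsov and Turitsyn [4]; see also Rousset and Tzvetkov [5]). Two-dimensional waves bifurcate from the soliton at this length. This was proved, in Neumann strips of width $L/2$, by Aftalion, Gravejat and Sandier [6] for $c=0$, and by Gravejat and Parmeshwar [7] for $c\neq0$.

Gravejat and Parmeshwar [7, Section 1] ask how $L_p$ is related to these bifurcation lengths. They record an answer only in the stationary case $c=0$, for which see Aftalion and Nguyen [8]. Linear theory cannot decide the question, because a distant competitor might beat a soliton that is still locally minimizing.

### The new result

**Theorem 1.** Let $0<p\le\pi/2$.

**(a)** Suppose $c_p\le1/\sqrt2$, or equivalently $p\ge\frac\pi3-\frac{\sqrt3}4$. Then

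$$L_p=L_*(c_p).$$

For every $L\le L_*(c_p)$, including $L=L_*(c_p)$, the dark soliton is the only minimizer up to translation and phase.

**(b)** There is a universal constant $\theta>0$ such that, when $c_p>1/\sqrt2$,

$$\max\{L_*(1/\sqrt2),\ \theta L_*(c_p)\}\le L_p\le L_*(c_p).$$

In particular $L_p\asymp p^{-2/3}$ on $(0,\pi/2]$. Moreover, all dark solitons are minimizers if and only if $L\le2\sqrt2\,\pi$.

The upper bound $L_p\le L_*(c_p)$ is essentially the known instability. The new content is the lower bounds for $c_p\neq0$. Part (a) answers the question of [7] up to half the speed of sound, which covers more than 60% of the momentum interval. We do not prove the equality $L_p=L_*(c_p)$ for $c_p>1/\sqrt2$.

The proof of (a) is a sum-of-squares argument in the spirit of Bogomolny [9], carried out in a frame that rotates with $x$. The equation of the frame is a modification of the angular form of the Zakharov–Shabat eigenvalue problem [10] for $\langle\psi\rangle$. This reduces global minimality to an inequality for functions on the circle. All decimals below are exact rational numbers.

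## 2. Preliminaries

Set $\Psi(x,y)=\psi(\sqrt2x,Ly/2\pi)$, so that $y\in\mathbb T=\mathbb R/2\pi\mathbb Z$. Put $U=1-|\Psi|^2$ and $\kappa=8\pi^2/L^2$. The momentum is unchanged, and $E(\psi)=\frac{\sqrt2}4\mathcal E_\kappa(\Psi)$, where

$$\mathcal E_\kappa(\Psi)=\int_{\mathbb R}\big\langle|\Psi_x|^2+\kappa|\Psi_y|^2+U^2\big\rangle\,dx .$$

For $|b|\le1$ let $\alpha=\alpha(b)=\sqrt{1-b^2}$. The soliton $\alpha\tanh(\alpha x)+ib$ has energy and momentum

$$e(b)=\tfrac83\alpha^3,\qquad \Pi(b)=\arccos b-b\alpha .$$

These satisfy $\Pi'=-2\alpha$ and $e'=4b\,\Pi'$.

We write $\beta=c_p/\sqrt2$, so that $p=\Pi(\beta)$. The length $L_*(c_p)$ corresponds to $\kappa=\kappa_*(\beta)$, where

$$\kappa_*(b)=2\sqrt{1-b^2+b^4}-1-b^2$$

is the nonnegative root of

$$\kappa^2+2(1+b^2)\kappa=3\alpha^4. \tag{1}$$

It decreases from $1$ to $0$ on $[0,1]$.

We use two published facts, stated in the present normalization.

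* The minimum of $\mathcal E_\kappa$ is a $4$-Lipschitz function of the momentum. At momentum $p$ it is at most $e(\beta)$, and $e(\beta)<4p$ [1, Lemma 2].
* The minimum is attained [2, Theorem 1]. Minimizers are smooth and solve, for some $\sigma\in\mathbb R$, the Euler–Lagrange equation $d\mathcal E_\kappa=4\sigma\,dP$, that is,

$$\Psi_{xx}+\kappa\Psi_{yy}+2U\Psi=2i\sigma\Psi_x. \tag{2}$$

Perturbing a minimizer in a direction with $dP\ne0$, the Lipschitz bound gives $|\sigma|\le1$. By standard elliptic estimates, $\Psi$ is bounded and $\nabla\Psi,U$ lie in every Sobolev space $H^l$. In particular they tend to zero uniformly as $|x|\to\infty$.

**Lemma 2.** Every minimizer satisfies

$$\langle|\Psi|^2\rangle(x)\le1\quad\text{for all }x,\qquad \kappa\int_{\mathbb R}\langle|\Psi_y|^2\rangle\le\tfrac12e(\beta).$$

*Proof.* Multiply (2) by $\bar\Psi$ and take imaginary parts. Multiply it by $\bar\Psi_x$ and take real parts. Averaging in $y$ and integrating from $x=-\infty$ gives

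$$\langle\operatorname{Im}\bar\Psi\Psi_x\rangle=-\sigma\langle U\rangle,\qquad \langle|\Psi_x|^2\rangle=\langle\kappa|\Psi_y|^2+U^2\rangle .$$

The second identity gives the second claim. Now multiply (2) by $\bar\Psi$, take real parts, and use both identities:

$$-\langle U\rangle''+4(1-\sigma^2)\langle U\rangle=\langle4\kappa|\Psi_y|^2+6U^2\rangle\ge0 .$$

Since $\langle U\rangle\to0$ at infinity, the maximum principle yields $\langle U\rangle\ge0$. ∎

For completeness we prove the upper bound on $L_p$.

**Lemma 3.** If $\kappa<\kappa_*(\beta)$, the soliton of momentum $p$ is not a minimizer.

*Proof.* Let $\alpha=\alpha(\beta)$ and $a=\alpha\tanh\alpha x$. Put $n=\operatorname{sech}(\alpha x)\cos y$ and $s=-ran$, with $r\in\mathbb R$. Add $\varepsilon(s+in)$ to the soliton with parameter $b$. The result has momentum $\Pi(b)-\varepsilon^2\int\langle ns_x\rangle$, which equals $p$ for some $b=\beta+O(\varepsilon^2)$.

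Since $e'=4b\Pi'$, its energy is $e(\beta)+\varepsilon^2H+O(\varepsilon^3)$, where

$$\begin{aligned}H&=\int\big\langle s_x^2+n_x^2+(\kappa-2a')(s^2+n^2)+4(as+\beta n)^2+4\beta ns_x\big\rangle\\&=\int\big\langle(s_x+2as+2\beta n)^2+(n_x+an)^2+\kappa s^2+(\kappa-\alpha^2)n^2\big\rangle\\&=\big[(2\beta-r\alpha^2)^2+\tfrac13\kappa r^2\alpha^2+\kappa-\alpha^2\big]\int\langle n^2\rangle .\end{aligned}$$

The minimum of the bracket over $r$ is $\frac{4\beta^2\kappa}{3\alpha^2+\kappa}+\kappa-\alpha^2$. This is negative by (1). ∎

## 3. A sum-of-squares identity

Fix real parameters $b\in[-1,1]$ and $\delta,m,\gamma,\tau,k$, and put $g=b-\delta$. For smooth real functions $u,v$ on $\mathbb T$ write

$$\begin{gathered}a=\langle u\rangle,\quad s=u-a,\quad S=\langle s^2\rangle,\qquad V=\langle v\rangle,\quad n=v-V,\quad N=\langle n^2\rangle,\\ \nu=v-b,\qquad \mu=V-b,\qquad \ell=sn-\langle sn\rangle .\end{gathered}$$

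Define

$$\begin{gathered}\omega=2\mu-\tau N,\qquad z=ms+\gamma an+\tfrac\gamma2\ell,\\ \Theta=2mn+\tfrac\gamma2(n^2+N),\qquad \Xi=\nu^2+4\delta\nu+\Theta,\end{gathered}$$

and

$$\begin{aligned}W&=\big\langle u\,(2\alpha^2-\tfrac23u^2-\nu^2+\Theta)\big\rangle,\\ F_1&=\big\langle ku_y^2+u^2\Xi-(u\nu-z)^2-2\omega(uz+\delta u^2)\big\rangle,\\ F_2&=\big\langle kv_y^2-(1-v^2)\Xi-\tfrac14\Xi^2+\omega\,[2(1-v^2)(\nu+\delta)+v\Xi]\big\rangle .\end{aligned}$$

A *frame* for $\Psi$ is a function $\varphi(x)$ such that

$$\varphi'=-\omega,\qquad\text{where } u+iv=e^{-i\varphi(x)}\Psi(x,\cdot). \tag{3}$$

This is a scalar ordinary differential equation. Its right-hand side is smooth, bounded and periodic in $\varphi$. Write $e^{-i\varphi}\Psi_x=X+iY$ and $j=\langle\operatorname{Im}\bar\Psi\Psi_x\rangle$.

**Lemma 4.** In any frame,

$$\big\langle|\Psi_x|^2+k|\Psi_y|^2+U^2\big\rangle-2g(j-\varphi')=\frac d{dx}\big[W+2g(ba-\langle u\nu\rangle)\big]+\mathcal D, \tag{4}$$

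where

$$\mathcal D=\big\langle(X-U-\tfrac12\Xi)^2+(Y+u\nu-z)^2\big\rangle+F_1+F_2 .$$

*Proof.* We have $u_x=X-\omega v$, $v_x=Y+\omega u$ and $U=\alpha^2-u^2-2b\nu-\nu^2$. Direct differentiation gives

$$j-\varphi'=\langle uv_x-vu_x+\omega U\rangle=(\langle u\nu\rangle-ba)'-\langle2\nu u_x-\omega U\rangle,$$

$$W'=\big\langle(2\alpha^2-2u^2-\nu^2+\Theta)u_x-2(u\nu-z)v_x\big\rangle .$$

Also $2\alpha^2-2u^2-\nu^2+\Theta-4g\nu=2U+\Xi$. Hence (4) holds with $\mathcal D$ replaced by

$$\big\langle X^2+Y^2+k(u_y^2+v_y^2)+U^2-(2U+\Xi)u_x+2(u\nu-z)v_x-2g\omega U\big\rangle .$$

Substitute for $u_x$ and $v_x$, and complete the squares in $X$ and $Y$. Writing $U=(1-v^2)-u^2$ in the remaining terms gives $F_1+F_2$. ∎

## 4. An inequality on the circle

### 4.1 Two choices of parameters

For $0\le b\le\frac12$ put

$$t=b^2,\qquad q=1-2t,\qquad \tau=\frac{3b}{5q}.$$

**Choice I.** Take $\delta=0$. Determine $\gamma\in[0,2\sqrt{13}-7]$, $m$ and $k$ by

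$$t=\frac{4\gamma}Q,\qquad m=\frac{(1-\gamma)b}2,\qquad k=\frac{3(1-\gamma)^2}Q,\qquad\text{where } Q=(1+\gamma)(3-\gamma). \tag{5}$$

Then $\alpha^2=(1-\gamma)(3+\gamma)/Q$, and substitution shows that

$$k=\kappa_*(b),\qquad k\gamma=3m^2,\qquad k-(1+\gamma)\alpha^2+4bm-m^2=0. \tag{6}$$

For $\frac12\le b\le1$, keep $\delta,m,\gamma,\tau,k$ at their values for $b=\frac12$.

**Choice II** (only for $b\le\frac12$). Take $\delta=\frac23b$, $m=-\delta$, $\gamma=0$ and $k=q$.

Extend both choices to negative $b$ by making $\delta,m,\tau$ odd and $\gamma,k$ even. All parameters are continuous in $b$. The two choices share the same $\tau$, and therefore have the same frames.

**Proposition 5.** Suppose $\langle u^2+v^2\rangle\le1$. Then $F_1+F_2\ge0$ for both choices. For Choice I with $|b|<1$, equality forces $u$ and $v$ to be constant.

The rest of this section proves the proposition. The change $(v,b)\mapsto(-v,-b)$ preserves $F_1$ and $F_2$, so we assume $b\ge0$. With $D=1-V^2$, the hypothesis gives

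$$0\le N\le D\le1,\qquad S\le D-N. \tag{7}$$

For $b\le\frac12$ we also use

$$0.6\,b\le\tau\le1.2\,b\le0.6,\qquad \tfrac34+\tfrac92t\le\tfrac1q\le2. \tag{8}$$

The lower bound on $1/q$ holds because $q(\frac34+\frac92t)=1-(3t-\frac12)^2$.

### 4.2 The term $F_1$

We claim that

$$F_1\ge-\tfrac14\mu^2(D-N)\quad\text{for Choice I},\qquad F_1\ge-\mu^2(D-N)\quad\text{for Choice II}. \tag{9}$$

If $b=0$ then $F_1=k\langle u_y^2\rangle$, so let $b>0$.

For Choice I, expansion using $k\gamma=3m^2$ gives

$$\begin{aligned}F_1={}&k(\langle u_y^2\rangle-S)+\big(\tfrac2\gamma-1\big)\langle z^2\rangle+\tfrac1\gamma\big\langle(z+\tfrac\gamma2\ell)^2\big\rangle\\&+\tfrac\gamma2\big(NS+\langle sn\rangle^2\big)+2(\tau N-\mu)\langle sz\rangle .\end{aligned}$$

By the Poincaré and Cauchy–Schwarz inequalities,

$$F_1\ge S\Big[\frac\gamma2N-\frac\gamma{2-\gamma}(\tau N-\mu)^2\Big].$$

Now $(\tau N-\mu)^2\le0.72N+2\mu^2$ and $\gamma\le\frac29$. So $F_1\ge-\frac14\mu^2S$, and (7) gives (9).

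For Choice II we have $z=-\delta s$, and

$$\begin{aligned}F_1&=q\langle u_y^2\rangle+2\delta\big(\tau Na^2+a\langle sn\rangle\big)+(2\delta\mu-\delta^2)S\\&\ge S\Big(q-\frac\delta{2\tau}-\delta^2+2\delta\mu\Big).\end{aligned}$$

Here $q-\frac\delta{2\tau}-\delta^2=\frac49(q-t)\ge\delta^2$, and $\delta^2+2\delta\mu\ge-\mu^2$. This proves (9).

### 4.3 The term $F_2$

Put $\hat m=m+2\delta$ and

$$G=\langle n_y^2\rangle-N,\qquad M=\langle n^3\rangle,\qquad J=\langle(n^2-N)^2\rangle .$$

With $\Xi_0=\mu^2+4\delta\mu+(1+\gamma)N$, we have

$$\Xi=\Xi_0+2(\mu+\hat m)n+(1+\tfrac\gamma2)(n^2-N),\qquad 1-v^2=(D-N)-2Vn-(n^2-N).$$

Insert these expressions in $F_2$. The terms free of $G,M,J$ are

$$\begin{aligned}&kN-(D-N)\Xi_0-\tfrac14\Xi_0^2+(\mu+\hat m)(4V-\mu-\hat m)N\\&\qquad+\omega\big[2(D-N)(\mu+\delta)+V\Xi_0+2(\mu+\hat m-2V)N\big].\end{aligned}$$

Substituting $V=b+\mu$ and $\omega=2\mu-\tau N$, we obtain

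$$F_2=kG+hM+\big(\tfrac34+\tfrac\gamma4-\tfrac{\gamma^2}{16}\big)J+C_0N+C_1\mu^2+C_2\mu N+C_3N^2, \tag{10}$$

where

$$\begin{aligned}h&=h_0+h_1\mu+(1-\tfrac\gamma2)\tau N,\qquad h_0=(2+\gamma)b+(1-\tfrac\gamma2)\hat m,\qquad h_1=1+\tfrac32\gamma,\\ C_0&=k-(1+\gamma+2\delta\tau)\alpha^2+4b\hat m-\hat m^2,\\ C_1&=3\alpha^2+8b\delta-4\delta^2+(6\delta-4b)\mu-\tfrac54\mu^2+N\big[\tfrac52\gamma-\tfrac32+\tau(3b+\mu-2\delta)\big],\\ C_2&=6\hat m+4b\gamma-2\delta(1+\gamma)-2\tau\alpha^2+(3-\gamma)\tau N,\\ C_3&=\tfrac14(1+\gamma)(3-\gamma)+\tau\big[(3-\gamma)b-2\hat m+2\delta\big].\end{aligned}$$

In terms of Fourier coefficients,

$$M=6\operatorname{Re}\sum_{l,l'\ge1}n_ln_{l'}\overline{n_{l+l'}},\qquad G=2\sum_{l\ge1}(l^2-1)|n_l|^2\ge6\sum_{l\ge1}(l-1)|n_l|^2 .$$

So Cauchy–Schwarz gives $M^2\le\frac32N^2G$. Since $M=\langle n(n^2-N)\rangle$, we also have $M^2\le NJ$. Hence, for any splitting $h=h'+h''$,

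$$kG+hM+\tfrac34J\ge-\chi\,h'^2N^2-\tfrac13h''^2N,\qquad \chi=\frac3{8k}. \tag{11}$$

For $b\le\frac12$ take $h'=h_0+h_1\mu$. Then (9)–(11) give

$$F_1+F_2\ge A_0N+A_1\mu^2+A_2\mu N+A_3N^2, \tag{12}$$

with

$$\begin{aligned}A_0&=C_0,&A_1&=C_1-\epsilon(D-N)-\chi h_1^2N^2,\\ A_2&=C_2-2\chi h_0h_1N,&A_3&=C_3-\chi h_0^2-\tfrac13\tau^2N.\end{aligned}$$

Here $\epsilon=\frac14$ for Choice I and $\epsilon=1$ for Choice II.

### 4.4 Choice I for $0\le b\le\frac12$

By (6), $A_0=0$. We have

$$\gamma<0.21111,\qquad 0.75\,t\le\gamma\le0.85\,t,\qquad \chi=\frac1{2(1-\gamma)^2}-\frac18,\qquad h_0=\frac b4(10+\gamma+\gamma^2).$$

The functions $\chi$, $h_0/b$ and $h_1$ are positive, increasing and convex in $\gamma$, and $\chi\ge\frac38+\gamma$. Using this and their values at the endpoints, we get

$$\chi h_1^2\le\tfrac38+3.8\gamma,\qquad \chi h_0^2\le4.46\,t,\qquad (1.875+7.8\gamma)\,b\le2\chi h_0h_1\le4.6\,b. \tag{13}$$

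*The coefficient $A_1$.* In terms of $V$,

$$A_1=\tfrac74-\tfrac14b^2-\tfrac32bV+D+N\big[\tfrac52\gamma-\tfrac54+\tau(2b+V)\big]-\chi h_1^2N^2. \tag{14}$$

We have $2b\tau\ge1.4\gamma$ and $0\le\frac32b-\tau N\le\frac34$. With (7) and (13),

$$A_1\ge\tfrac{27}{16}-\tfrac34|V|+D-\tfrac{13}8N\ge\tfrac{17}{16}-\tfrac34|V|+\tfrac58V^2\ge0.8 .$$

*The coefficient $A_3$.* Here $C_3=\frac14Q+2b\tau$. Moreover $\frac14Q=\frac34+\frac t{16}Q(2-\gamma)\ge\frac34+\frac38t$. Therefore

$$A_3\ge0.63-4.085\,t+\frac{1.2\,t}q=2.0425\,q+\frac{0.6}q-2.0125\ge2\sqrt{1.2255}-2.0125\ge0.2 .$$

*The coefficient $A_2$.* It is affine in $N\in[0,1]$. At $N=0$ it equals $b(2.4+\gamma-0.6/q)$. By (8) this lies between $0$ and $b(1.95-1.85t)\le0.75$.

At $N=1$ it equals

$$b\Big[3+\gamma+\frac{0.6(1+2t-\gamma)}q\Big]-2\chi h_0h_1 .$$

The bracket lies between $3.6$ and $3.6+4.8t+0.4\gamma$. By (13) and $\gamma\ge0.75t$, the value lies between $-b$ and $b(1.725-0.75t)\le0.77$.

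Thus $|A_2|\le0.77$, and

$$F_1+F_2\ge0.8\mu^2-0.77|\mu|N+0.2N^2. \tag{15}$$

This form is positive definite, since $0.77^2<4\cdot0.8\cdot0.2$.

### 4.5 Choice I for $b=\frac12+d$, $0\le d\le\frac12$

Now $C_0=2d+(1+\gamma)d^2$. In (11) take $h'=h_0|_{b=1/2}+h_1\mu$, so that $0\le h''\le2.22d+0.6N$.

At fixed $N$, passing from $b=\frac12$ to $b=\frac12+d$ increases $C_3$ by $0.6(3-\gamma)d$. It increases $C_2$ by $4\gamma d+1.2(d+d^2)\le2.65d$. Hence (12) holds with $A_1$ given by (14) and

$$\begin{aligned}A_0&\ge2d+(1+\gamma-1.65)d^2\ge1.75\,d,\\ |A_2|&\le0.77(1-2d)+4.2\,d,\\ A_3&\ge0.2+\big[0.6(3-\gamma)-0.888\big]d\ge0.2 .\end{aligned}$$

For fixed $V$ and $N$, expression (14) is concave in $b$. At $b=\frac12$ it is at least $0.8$. At $b=1$, using $\chi h_1^2\le1.177$ and $\gamma\ge0.211$,

$$\begin{aligned}A_1-\tfrac32N&\ge\tfrac32(1-V)+D-N(2.2-0.6V)\\&\ge(1-V)\big[1.5-(1+V)(1.2-0.6V)\big]\ge0 .\end{aligned}$$

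So $A_1\ge0.8(1-2d)+3dN$, and

$$F_1+F_2\ge(1-2d)\big(0.8\mu^2-0.77|\mu|N+0.2N^2\big)+dN\big(3\mu^2-4.2|\mu|+1.75\big)\ge0. \tag{16}$$

Suppose $b<1$ and $F_1+F_2=0$. Then (15) or (16) gives $\mu=N=0$, so $v\equiv b$ and $F_1+F_2=k\langle u_y^2\rangle-m^2S$. Since $m^2=k\gamma/3<k$, the function $u$ is constant too.

### 4.6 Choice II

Here $\hat m=\frac23b$, $h_0=\frac83b$, $h_1=1$ and $\chi=\frac3{8q}\le\frac34$. We find

$$A_0=t\Big(\frac{11}9-\frac{4(1-t)}{5q}\Big)\ge0,\qquad A_2=b\Big(\frac{31}{15}-\frac{3+N}{5q}\Big)\ge0,$$

$$A_3=\frac34-\frac{13t}{15q}-\frac{\tau^2N}3\ge0.31-0.12N .$$

By (8), $A_2\le b(1.62-2.7b^2)\le0.49$ at $N=0$, and $A_2\le b(1.47-3.6b^2)\le0.37$ at $N=1$. Consequently

$$A_2^2\le(0.49-0.12N)^2\le0.8\,(0.31-0.12N)\le0.8A_3 .$$

The middle inequality follows from convexity and the values at $N=0,1$. It therefore suffices to prove $A_1\ge0.2$. We have

$$A_1=\tfrac74+\tfrac14D+V\big(\tfrac52b+\tau N\big)-\tfrac12N-\chi N^2+\Big[\frac{0.4\,tN}q-\frac{25}{36}t\Big].$$

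The last bracket is at least $0.15N-0.174$. This is clear at $N=0$. At $N=1$, (8) bounds the bracket below by $1.8t^2-0.395t\ge-0.024$. With $w=|V|$, it follows that

$$A_1\ge1.576+\tfrac14D-w(1.25+0.6N)-0.35N-0.75N^2 .$$

The right-hand side decreases in $N$, so we may set $N=D=1-w^2$. This gives

$$A_1\ge0.326-(1-w)\big(f(w)-1.25\big),\qquad f(w)=0.85+1.45w-0.15w^2-0.75w^3 .$$

The function $f$ is concave on $[0,1]$. Its tangent at $\frac12$ gives $f(w)\le1.075+0.7375w\le1.25+0.75(w-0.2)$. Hence

$$A_1\ge0.326-0.75(1-w)(w-0.2)\ge0.206 .$$

This completes the proof of Proposition 5. ∎

## 5. Proof of Theorem 1(a)

We need one comparison between explicit functions.

**Lemma 6.** If $|b|<\beta_0\le\frac12$, then

$$8\int_b^{\beta_0}\alpha(r)\Big(r-\frac b3\Big)dr>\frac{e(\beta_0)}2\Big(\frac{1-2b^2}{\kappa_*(\beta_0)}-1\Big)_+ .$$

*Proof.* Replacing a negative $b$ by $|b|$ decreases the left side, so assume $b\ge0$. Put $\alpha_0=\alpha(\beta_0)$, $\kappa_0=\kappa_*(\beta_0)$, $\varepsilon=\beta_0-b$ and

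$$\eta=\beta_0^2-b^2=2\beta_0\varepsilon-\varepsilon^2\ge\beta_0\varepsilon .$$

By Taylor's formula,

$$8\int_b^{\beta_0}\alpha(r)\,r\,dr=\tfrac83\big[(\alpha_0^2+\eta)^{3/2}-\alpha_0^3\big]\ge4\alpha_0\eta+\eta^2 .$$

Since $r-\frac b3=\frac23r+\frac13(r-b)$, the left side of the claim is at least $\frac43\alpha_0(2\eta+\frac12\eta^2+\varepsilon^2)>0$.

With $\lambda=1-\kappa_0/\alpha_0^2$, it remains to show that

$$Z:=(1-\lambda)\big(2\eta+\tfrac12\eta^2+\varepsilon^2\big)-2\eta+(\kappa_0-1+2\beta_0^2)>0 .$$

The parametrization (5) at $\beta_0$ gives

$$\lambda=\frac{4\gamma}{3+\gamma}\in\big[\beta_0^2,\tfrac13\big],\qquad \kappa_0-1+2\beta_0^2=\frac{4\gamma^2}Q>\frac34\lambda^2 .$$

Using $1\ge4\beta_0^2$, we conclude that

$$Z>\big(1+\tfrac43\beta_0^2\big)\varepsilon^2-4\lambda\beta_0\varepsilon+\tfrac34\lambda^2\ge\tfrac{16}3\beta_0^2\varepsilon^2-4\lambda\beta_0\varepsilon+\tfrac34\lambda^2\ge0. \qquad ∎$$

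**Proposition 7.** Let $\beta_0=\min\{\beta,\frac12\}$ and $\kappa\ge\kappa_*(\beta_0)$. Then every minimizer $\Psi$ of $\mathcal E_\kappa$ with momentum $p=\Pi(\beta)$ is independent of $y$.

*Proof.* **Step 1: integrating the identity.** For large $R$, choose arguments $\vartheta_\pm$ of $\langle\Psi\rangle(\pm R)$ such that

$$\int_{-R}^Rj\,dx-\vartheta_++\vartheta_-=2p+o(1).$$

We have $\Psi(\pm R,\cdot)=e^{i\vartheta_\pm}+o(1)$ uniformly in $y$.

For $b\in[-1,1]$, solve (3) on $[-R,R]$ with $\vartheta_--\varphi(-R)=\pi-\arcsin b$. Put $\phi_b=\vartheta_+-\varphi(R)$, which is continuous in $b$.

Integrate (4) over $[-R,R]$. Up to $o(1)$, the boundary terms are values of

$$B(\phi)=\cos\phi\,\big(2\alpha^2-\tfrac23\cos^2\phi-(\sin\phi-b)^2\big)+2g\big(\phi+(2b-\sin\phi)\cos\phi\big).$$

Since $B(\arcsin b)-B(\pi-\arcsin b)=e(b)-4g\Pi(b)$, we obtain

$$\mathcal E_k(\Psi)=e(b)+4g\big(p-\Pi(b)\big)+B(\phi_b)-B(\arcsin b)+\int_{-R}^R\mathcal D\,dx+o(1). \tag{17}$$

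The error tends to zero as $R\to\infty$, uniformly in $b$. By Lemma 2 and Proposition 5, $\mathcal D\ge0$ for both choices.

**Step 2: choosing $b$.** Use Choice I, for which $g=b$ and

$$B'(\phi)=(b-\sin\phi)(2-\sin^2\phi-b\sin\phi).$$

At $b=\pm1$ we have $k=\kappa_*(\frac12)\le\kappa$, so $\mathcal E_k(\Psi)\le e(\beta)<4p$.

For $b=1$, the function $B$ is nondecreasing. If $\phi_1\ge\pi/2$, then (17) gives $\mathcal E_k(\Psi)\ge4p+o(1)$.

For $b=-1$, it is nonincreasing. If $\phi_{-1}\le-\pi/2$, then (17) gives $\mathcal E_k(\Psi)\ge4(\pi-p)+o(1)$.

Both are impossible for large $R$. By the intermediate value theorem there is $b_R$ with $\phi_{b_R}=\arcsin b_R$. For $b=b_R$, identity (17) becomes

$$\mathcal E_k(\Psi)=e(\beta)+8\int_b^\beta\alpha(r)(r-g)\,dr+\int_{-R}^R\mathcal D\,dx+o(1). \tag{18}$$

Since the frames agree, (18) also holds for Choice II when $|b_R|\le\frac12$. Pass to a sequence $R\to\infty$ along which $b_R\to b_\infty$.

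**Step 3: $|b_\infty|\ge\beta_0$.** Suppose not, and use Choice II. Then (18) gives

$$\mathcal E_{1-2b_\infty^2}(\Psi)-e(\beta)\ge8\int_{b_\infty}^{\beta_0}\alpha(r)\Big(r-\frac{b_\infty}3\Big)dr .$$

On the other hand, $\mathcal E_\kappa(\Psi)\le e(\beta)\le e(\beta_0)$, so Lemma 2 gives

$$\mathcal E_{1-2b_\infty^2}(\Psi)-e(\beta)\le(1-2b_\infty^2-\kappa)\int\langle|\Psi_y|^2\rangle\le\frac{e(\beta_0)}2\Big(\frac{1-2b_\infty^2}{\kappa_*(\beta_0)}-1\Big)_+ .$$

This contradicts Lemma 6.

**Step 4: conclusion.** Use Choice I. By Step 3, $k$ converges to $\kappa_*(\min\{|b_\infty|,\frac12\})\le\kappa$. So the left side of (18) is at most $e(\beta)+o(1)$.

The integral $\int_b^\beta\alpha(r)(r-b)\,dr$ is positive unless $b=\beta$. Therefore $b_\infty=\beta$ and $\int_{-R}^R\mathcal D\to0$.

The frames are uniformly Lipschitz, so modulo $2\pi$ a subsequence converges locally uniformly. The quantity $\mathcal D$ is a continuous function of $(x,\varphi(x),b)$. By Fatou's lemma it vanishes identically for the limiting frame and $b=\beta<1$.

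Thus $F_1+F_2=0$ at every $x$. By Proposition 5, $\Psi(x,\cdot)$ is constant for every $x$. ∎

A minimizer independent of $y$ is the dark soliton, up to translation and phase. Hence Proposition 7 and Lemma 3 prove Theorem 1(a). They also prove the bounds $L_*(1/\sqrt2)\le L_p\le L_*(c_p)$ in part (b).

## 6. Small momentum and the proof of Theorem 1(b)

In this section $C$ denotes universal constants.

**Proposition 8.** There is $\varepsilon_0>0$ such that, if $\kappa\le1$ and $p\le\varepsilon_0\kappa^{3/4}$, every minimizer is independent of $y$.

*Proof.* Rescale $y$ so that (2) becomes $\Delta\Psi+2U\Psi=2i\sigma\Psi_x$ on a cylinder $\Omega$ of circumference $2\pi/\sqrt\kappa\ge2\pi$. The total energy satisfies

$$\mathsf E:=\int_\Omega\big(|\nabla\Psi|^2+U^2\big)\le\frac{8\pi p}{\sqrt\kappa}\le8\pi\varepsilon_0\kappa^{1/4}.$$

As in [11], the equation and $|\sigma|\le1$ give $\Delta|\Psi|^2\ge|\Psi|^2(4|\Psi|^2-6)$. So $|\Psi|^2\le\frac32$ by the maximum principle. Interior estimates then bound $\nabla\Psi$ by a universal constant. Since $\|U\|_2^2\le\mathsf E$, it follows that $|U|\le\frac12$ when $\varepsilon_0$ is small.

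Write locally $\Psi=\rho e^{i\vartheta}$, and put $\mathbf j=\nabla\vartheta-\sigma\mathbf e_x$, which is globally defined. The equation reads

$$\operatorname{div}(\rho^2\mathbf j)=0,\qquad \frac{\Delta\rho}\rho=|\mathbf j|^2-\sigma^2-2U .$$

Differentiate in $y$. With $r=\rho_y/\rho$ and $\phi=\vartheta_y$, both in $H^1(\Omega)$,

$$\operatorname{div}\big(\rho^2(\nabla\phi+2r\mathbf j)\big)=0,\qquad \operatorname{div}(\rho^2\nabla r)=2\rho^2\,\mathbf j\cdot\nabla\phi+4\rho^4r .$$

Test these equations with $\phi$ and $r$ respectively, and add:

$$\int_\Omega\rho^2\Big(|\nabla r|^2+|\nabla\phi+2r\mathbf j|^2+4(1-\sigma^2)r^2\Big)=4\int_\Omega\rho^2\big(|\mathbf j|^2-\sigma^2+U\big)r^2 .$$

Since $\frac12\le\rho^2\le\frac32$ and $|\nabla\vartheta|\le C$, this implies

$$\begin{aligned}\mathcal Q&:=\int_\Omega\Big(|\nabla r|^2+|\nabla\phi-2\sigma r\mathbf e_x|^2+4(1-\sigma^2)r^2\Big)\\&\le C\int_\Omega(|U|+|\nabla\vartheta|)\,r^2\le C\,\mathsf E^{1/2}\|r\|_4^2 .\end{aligned}\tag{19}$$

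Take the Fourier transform, with frequencies $(\xi,\zeta)\in\mathbb R\times\sqrt\kappa\,\mathbb Z$ and dual measure $d\mathfrak m=\sqrt\kappa\sum_\zeta d\xi$. The function $r=\partial_y\log\rho$ has no mode with $\zeta=0$.

In the middle term of $\mathcal Q$, keep only the component orthogonal to $(\xi,\zeta)$. This eliminates $\phi$ and gives

$$C\mathcal Q\ge\int\Big(\xi^2+\zeta^2+\frac{4\zeta^2}{\xi^2+\zeta^2}\Big)|\hat r|^2d\mathfrak m\ge\frac12\int(\xi^2+|\zeta|)\,|\hat r|^2d\mathfrak m .$$

Moreover,

$$\int_{\zeta\ne0}(\xi^2+|\zeta|)^{-2}d\mathfrak m=C\sqrt\kappa\sum_{l\ge1}(l\sqrt\kappa)^{-3/2}=C\kappa^{-1/4}.$$

The Hausdorff–Young and Hölder inequalities now give $\|r\|_4^2\le C\|\hat r\|_{4/3}^2\le C\kappa^{-1/8}\mathcal Q$. By (19), $\mathcal Q\le C\varepsilon_0^{1/2}\mathcal Q$.

For small $\varepsilon_0$ this forces $\mathcal Q=0$. Hence $r=0$ and $\nabla\phi=0$. As $\phi\in L^2(\Omega)$, we get $\phi=0$, and so $\Psi_y=0$. ∎

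Proposition 7 covers all $\kappa\ge1$. Together with Proposition 8, it shows that the soliton is the minimizer whenever $\kappa\ge(p/\varepsilon_0)^{4/3}$.

Finally, uniformly for $\beta\in[0,1)$,

$$p=2\int_\beta^1\alpha(r)\,dr\asymp\alpha(\beta)^3,\qquad \kappa_*(\beta)=\frac{3\alpha(\beta)^4}{2\sqrt{1-\beta^2+\beta^4}+1+\beta^2}\asymp p^{4/3}.$$

Thus $8\pi^2/L_p^2\le C\kappa_*(\beta)$, that is, $L_p\ge\theta L_*(c_p)$. We also have $L_*(c_p)\asymp p^{-2/3}$. The last assertion of Theorem 1 follows because $L_*$ is increasing and $L_*(0)=2\sqrt2\,\pi$. This completes the proof of Theorem 1. ∎
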